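\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\tM}{\widetilde M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bc}{\mathbf c}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\title{An Alon--Boppana theorem for the resonances of geodesic flows in variable negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $M$ be a closed negatively curved manifold with unstable Jacobian $\psi^u$. We prove that every cover of $M$ of degree $n$ has at least $cn$ Pollicott--Ruelle resonances in any given neighbourhood of the segment
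$$\big[\tfrac12\Pr(-2\psi^u),\,0\big].$$
In particular, the spectral gap obtained by Moy for random covers is optimal for every negatively curved surface.
\end{abstract}

\section{History and results.}

The work of Pollicott in 1985 \cite{Pol} and of Ruelle in 1987 \cite{Rue} tied the mixing of a hyperbolic flow to a discrete set of complex numbers. Let $M$ be a smooth closed connected Riemannian manifold of negative sectional curvature. Let $\phi_t$ be the geodesic flow on $SM$ and $X$ its generator. For $\Re s>0$,
$$(X+s)^{-1}f=\int_0^\infty e^{-st}f\circ\phi_{-t}\,dt .$$
Butterley and Liverani in 2007 \cite{BL}, then Faure and Sj\"ostrand in 2011 \cite{FS}, continued this resolvent meromorphically to $\mathbb C$, as an operator from smooth functions to distributions. Its poles are the \emph{resonances} of $M$. Its residues are projectors, and their ranks are the multiplicities. We write $\mathcal N(M,\mathcal U)$ for the number of resonances in a set $\mathcal U$, counted with multiplicity.

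Liverani proved in 2004 \cite{Liv} that $0$ is the only resonance in some half-plane $\Re s>-\varepsilon$. One may ask how wide this gap can be on large covers of $M$. For regular graphs the answer is the Alon--Boppana theorem \cite{Nil}. For a hyperbolic surface, the resonances with $\Re s>-1$ are the numbers $-\frac12\pm i\sqrt{\lambda-1/4}$, where $\lambda$ runs over the Laplace spectrum \cite{DFG}. The min-max principle then shows that the gap is asymptotically at most $\frac12$.

In variable curvature there is no such correspondence, and no min-max principle. The number expected to replace $-\frac12$ is
$$\delta_0=\tfrac12\Pr(-2\psi^u),$$
where $\Pr$ is the topological pressure and $\psi^u$ is the infinitesimal unstable Jacobian. It appears in a 1998 conjecture of Dolgopyat and Pollicott \cite{DP} on high frequencies. In 2017, Jin, Zworski and Naud \cite{JZ} proved that infinitely many resonances lie in a strip whose width is a multiple of $|\delta_0|$ depending on the dimension.

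In 2026, Moy \cite[Theorem 1.7]{Moy} proved that, with probability tending to $1$, a uniformly random cover of an Anosov surface has no new resonance in a given compact subset of $\{\Re s>\delta_0\}$. Calder\'on, Magee and Naud \cite{CMN} had obtained the analogous result for Schottky surfaces. Moy expects $\delta_0$ to be optimal and leaves this open. He shows that it cannot be improved if one also demands uniform polynomial resolvent bounds. The corresponding problem for the non-backtracking matrix of irregular graphs was raised by Bordenave, Lelarge and Massouli\'e \cite{BLM}. McKenzie \cite{McK} recently solved it, by means of the Bethe Hessian, for graphs converging locally to a Galton--Watson tree.

We settle Moy's question in negative curvature, in all dimensions and without randomness. (Anosov metrics whose curvature is not everywhere negative are not treated.)

\begin{thm}[Main]\label{main}
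For every open set $\mathcal U\subset\mathbb C$ containing $[\delta_0,0]$ there is $c=c(M,\mathcal U)>0$ such that every Riemannian cover $M'$ of $M$ of finite degree $n$ satisfies
$$\mathcal N(M',\mathcal U)\ge cn .$$
\end{thm}

When the covers have few short closed geodesics, the resonances gather at $\delta_0$ itself.

\begin{thm}\label{cubic}
There is $c_M>0$ with the following property. Let $M_j$ be covers of degree $n_j$ converging to the universal cover in the sense of Benjamini and Schramm. Then the lower and upper limits as $j\to\infty$ of
$$n_j^{-1}\,\mathcal N\big(M_j,\{|s-\delta_0|<r\}\big)$$
are both $(c_M+o(1))r^3$ as $r\to0$.
\end{thm}

Theorem \ref{main} and Moy's theorem together give the following.

\begin{cor}
Let $M$ be an orientable closed surface of negative curvature, and let $r>0$. With probability tending to $1$, a uniformly random cover of degree $n$ has at least $c(M,r)\,n$ new resonances in $\{|s-\delta_0|<r\}$, where $c(M,r)>0$.
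\end{cor}

The proof has three ingredients.
\begin{enumerate}
\item An explicit formula, uniform over all covers, relates the resonances to a sum over closed geodesics with non-negative coefficients. Landau's theorem then deals with covers having many short closed geodesics.
\item Time reversal turns the resolvent on the universal cover into a self-adjoint matrix $K(s)$. We show that, for a large constant $\Lambda$, the inverse of $K(\delta_0+z)+\Lambda$ behaves like $H_0+\kappa z^2$ with $H_0\ge0$. This operator plays the part that the Bethe Hessian plays for graphs.
\item The approximate symmetry $z\mapsto -z$ replaces the functional equation of Selberg's zeta function. It shows that the normalised logarithmic determinant on the universal cover, which vanishes to the right of $\delta_0$, is negative just to the left. The determinants of the finite covers are asymptotically bounded above by this one, so they must have many zeros.
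\end{enumerate}
Section 2 states four propositions and deduces the theorems from them. Sections 3 and 4 contain their proofs.

\section{Structure of the proof.}

We rescale the metric so that the curvature is at most $-1$. This multiplies $\delta_0$ and the resonances by the same factor. Write $M=\Gamma\backslash\tM$ and $Y=S\tM$. Fix $o\in\tM$, and put $|\gamma|=d(o,\gamma o)$ and $\gamma f=f\circ\gamma^{-1}$. Fix $\chi\in C_c^\infty(\tM)$ with $\chi\ge0$ and $\sum_\gamma(\gamma\chi)^2=1$. We also regard $\chi$ as a function on $Y$. We work in
$$\Omega=\{\Re s>\delta_0-1,\ |\Im s|<1\},\qquad \Omega_+=\Omega\cap\{\Re s>\delta_0\}.$$

A cover $M'$ of degree $n$ corresponds to a right action of $\Gamma$ on $n$ points. Let $\tau_{M'}(\gamma)$ be the proportion of these points fixed by $\gamma$. Benjamini--Schramm convergence to $\tM$ means that $\tau_{M_j}(\gamma)\to0$ for every $\gamma\ne1$.

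A function $T:\Gamma\to M_k(\mathbb C)$ acts on $\mathbb C^k$-valued functions by $(T\bc)(g)=\sum_\gamma T(\gamma)\bc(g\gamma)$. If $T$ is summable, this defines a bounded operator on $\ell^2(\Gamma)^k$. It also defines a matrix $T_{M'}$ of size $kn$, with trace $n\sum_\gamma\tau_{M'}(\gamma)\tr T(\gamma)$. Whenever $T$ is bounded on $\ell^2(\Gamma)^k$, we put
$$\tau(T)=\tr T(1),\qquad \cL(T)=\tau(\log|T|).$$
Thus $\cL$ is the logarithm of the Fuglede--Kadison determinant \cite{FK}.

\subsection{An explicit formula.}

Given real functions $\varphi_1,\dots,\varphi_k\in C_c^\infty(Y)$, set
$$\Phi\bc=\sum_{\gamma,i}\bc_i(\gamma)\,\gamma\varphi_i,\qquad (\Phi^\dagger f)_i(\gamma)=\int_Y f(v)\,(\gamma\varphi_i)(-v)\,dv .$$
Let $\bR_0(s)=\int_0^\infty e^{-t(X+s)}dt$ on $Y$, and let $K(s)=\Phi^\dagger\bR_0(s)\Phi$. Geodesics of $\tM$ leave every compact set, so each entry of $K(s)$ is entire. Moreover $K(s)\to0$ in $\ell^1$ as $\Re s\to+\infty$.

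For $\gamma\neq1$, let $\ell(\gamma)$ be the translation length and $P_\gamma$ the linearised Poincar\'e map. Put
$$\Theta_\gamma=\frac1{|\det(1-P_\gamma)|}\int_{\mathrm{Axis}(\gamma)}\chi^2\ \ge0 .$$
The following is proved in \S\ref{sec-explicit}.

\begin{prop}\label{explicit}
There exist functions $\varphi_1=\chi^2,\varphi_2,\dots,\varphi_k$, a matrix $\bB\in M_k(\mathbb C)$, and holomorphic maps $N:\Omega\to\ell^1(\Gamma;M_k(\mathbb C))$ and $\mathcal R:\Omega\to\ell^1(\Gamma)$, such that $D=1-N\bB$ has the following properties.
\begin{enumerate}
\item[(i)] For large $\Re s$, we have $D^{-1}=1+K\bB$ and $DK=N$.
\item[(ii)] For every finite cover $M'$, the zeros of $\det D_{M'}$ in $\Omega$ are the resonances of $M'$ in $\Omega$, with the same multiplicities.
\item[(iii)] For every cover $M'$ of degree $n$, and $s\in\Omega$ with $\Re s>0$,
\begin{equation}\label{EF}
\frac1n\frac{d}{ds}\log\det D_{M'}(s)=\sum_{\gamma\ne1}\tau_{M'}(\gamma)\Theta_\gamma e^{-s\ell(\gamma)}+\sum_{\gamma}\tau_{M'}(\gamma)\mathcal R_\gamma(s).
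\end{equation}
\end{enumerate}
\end{prop}

We fix these choices from now on.

\subsection{The sum over closed geodesics.}

The next statement is proved in \S\ref{sec-geod}. It is close in spirit to the bound of Gekhtman and Levit \cite{GL} for critical exponents of invariant random subgroups.

\begin{prop}\label{diverge}
Let $\tau_\infty$ be a pointwise limit of functions $\tau_{M_j}$, with $\tau_\infty(a)>0$ for some $a\ne1$. Then
$$\sum_{\gamma\ne1}\tau_\infty(\gamma)\Theta_\gamma e^{-\delta_0\ell(\gamma)}=+\infty .$$
\end{prop}

\subsection{Positivity and symmetry.}

The central estimate is the following. It is proved in \S\ref{sec-K}.

\begin{prop}\label{model}
The family $K(s)$ is holomorphic on $\Omega_+$, with values in the bounded operators on $\ell^2(\Gamma)^k$. It is self-adjoint for real $s$. There are constants $c_0,\kappa>0$ such that
\begin{equation}\label{HS}
\tau\big(K(\delta_0+x)^2\big)\sim c_0/x\qquad(x\to0^+),
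\end{equation}
and such that the following holds. For every $\eta>0$ there are $\Lambda,r_0>0$ for which $N+\Lambda D$ is invertible on $|s-\delta_0|\le r_0$, and the operators
$$H(z)=\big((N+\Lambda D)^{-1}D\big)(\delta_0+z),\qquad H_0=H(0),$$
satisfy $H_0\ge0$ and, for $|z|\le r$ and $0<r\le r_0$,
\begin{equation}\label{even}
\big\|(H_0+\kappa r^2)^{-1/2}\big(H(z)-H_0-\kappa z^2\big)(H_0+\kappa r^2)^{-1/2}\big\|\le\eta .
\end{equation}
\end{prop}

By the first assertion and analytic continuation, Proposition \ref{explicit}(i) holds on $\ell^2(\Gamma)^k$ throughout $\Omega_+$. Hence $D$ is invertible and $\cL(D)$ is harmonic on $\Omega_+$. Also $H(x)=(K(\delta_0+x)+\Lambda)^{-1}$ for small $x>0$.

In \S\ref{sec-det} we deduce the following.

\begin{prop}\label{riesz}
Suppose that $\cL(D)$ agrees on $\Omega_+$ with a function $u_0$ harmonic on $\Omega$. Let $u$ be subharmonic on $\Omega$, with $u\le\cL(D)$ almost everywhere and $u=u_0$ on $\Omega_+$. Then $\mu=\Delta u/2\pi$ satisfies
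$$\mu\{|s-\delta_0|<r\}=(c_M+o(1))r^3,\qquad c_M=\frac{8\kappa^2c_0}{3\pi},$$
as $r\to0$, uniformly in $u$.
\end{prop}

\subsection{Counting the resonances.}

Let $M_j$ be any sequence of covers, of degrees $n_j$, and put
$$u_j=n_j^{-1}\log|\det D_{M_j}| .$$
These functions are subharmonic on $\Omega$ and bounded above by $k\log\|D\|_{\ell^1}$. By Proposition \ref{explicit}(i) they are uniformly bounded for large $\Re s$. After passing to a subsequence, $\tau_{M_j}$ converges pointwise to some $\tau_\infty$, and $u_j$ converges in $L^1_{\rm loc}$ and almost everywhere to a subharmonic function $u$ \cite[Theorem 4.1.9]{Hor}. By Proposition \ref{explicit}(ii), the counting measures of the resonances, divided by $n_j$, converge weakly on $\Omega$ to $\mu=\Delta u/2\pi$.

\begin{proof}[Proof of Theorem \ref{cubic}]
Here $\tau_\infty(\gamma)=0$ for $\gamma\ne1$, so $n_j^{-1}\tr T_{M_j}\to\tau(T)$ for every summable $T$. Approximating $\log(\lambda+\varepsilon)$ by polynomials, as in \cite{Luck}, gives
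$$\limsup_j u_j\le\tfrac12\tau\big(\log(D^*D+\varepsilon)\big).$$
Letting $\varepsilon\to0$, we obtain $u\le\cL(D)$ almost everywhere.

For large $\Re s$, the power series of $\log(1+K\bB)$ shows that $u=\cL(D)$. The maximum principle extends this equality to $\Omega_+$. Finally, \eqref{EF} gives $2\partial_su=\mathcal R_1$ for $\Re s>0$. So $u$ agrees on $\Omega_+$ with the real part $u_0$ of a primitive of $\mathcal R_1$, which is harmonic on $\Omega$. Proposition \ref{riesz} therefore applies to every subsequential limit, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\mathcal N(M_j,\mathcal U)/n_j\to0$ along some sequence. Then $\mu(\mathcal U\cap\Omega)=0$, so $u$ is harmonic near $[\delta_0,+\infty)$. Passing to the limit in \eqref{EF}, we find that
$$\sum_{\gamma\ne1}\tau_\infty(\gamma)\Theta_\gamma e^{-s\ell(\gamma)}$$
continues holomorphically from $\Re s>0$ to a neighbourhood of $[\delta_0,+\infty)$. Its coefficients are non-negative, so by Landau's theorem it converges at $\delta_0$. Proposition \ref{diverge} now forces $\tau_\infty(\gamma)=0$ for all $\gamma\neq1$. Then Theorem \ref{cubic} applies and contradicts our assumption.
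\end{proof}

\section{Preliminaries.}

We first establish the explicit formula. We then study the weight that governs the kernel of $K$, and a space of functions attached to it.

\subsection{Explicit formula.}\label{sec-explicit}

The first lemma combines the anisotropic spaces of \cite{FS} and the absorbing potential of \cite{DZ} with exponential weights on $Y$.

\begin{lem}\label{absorb}
Let $A>0$. There exist real functions $\varphi_1=\chi^2,\dots,\varphi_k\in C_c^\infty(Y)$, a matrix $\bB$, an integer $m_0\ge1$, and a Hilbert space $\cH$ on which $\Gamma$ acts unitarily, with dense inclusions $H^{m_0}(Y)\subset\cH\subset H^{-m_0}(Y)$, such that:
\begin{enumerate}
\item[(a)] Compactly supported pseudodifferential operators are bounded on $\cH$ if their order is $0$, and of trace class if their order is $-\dim Y-1$. The norms are controlled by symbol seminorms.
\item[(b)] With $\bQ=\Phi\bB\Phi^\dagger$, the inverse $\bR(s)=(X+\bQ+s)^{-1}$ exists on $\cH$ for $s\in\Omega$. For every $\chi_1\in C_c^\infty(Y)$,
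$$\|\chi_1\gamma\bR(s)\chi_1\|_{\cH\to\cH}\ll_{\chi_1}e^{-A|\gamma|}.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathbf X$ be the lift of $X$ to $T^*SM$, and let $\zeta$ denote a covector. We use the escape function of \cite[Lemma 1.2]{FS}. It is a smooth function $\mathbf G=\mathbf m\log\langle\mathbf f\rangle$, where $\mathbf m$ and $\mathbf f>0$ are homogeneous of degrees $0$ and $1$ for $|\zeta|\ge1$. For large $|\zeta|$ it satisfies $\mathbf{XG}\le0$ everywhere, and $\mathbf{XG}\le-c<0$ on a conic neighbourhood of $\{\zeta(X)=0\}$.

We can therefore choose $r>0$, a real function $q\in C_c^\infty(T^*SM)$, and a real symbol $a$ of order $0$ supported where $|\zeta(X)|\gg\langle\zeta\rangle$, such that
$$b=q-r\,\mathbf{XG}\qquad\text{satisfies}\qquad b+a^2\ge2A+|\delta_0|+5 .$$

Use a semiclassical quantisation with kernels supported near the diagonal, and lift the operators to $Y$. The symbolic calculus, the Sobolev bounds and the sharp G\aa rding inequality are local. They hold on $Y$ by means of the partition of unity $(\gamma\chi)^2$.

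Let $\bA=\Op(e^{-r\mathbf G})$ and $\bA'=\Op(e^{r\mathbf G})$, and let $m_0$ exceed their orders. Both $\bA\bA'$ and $\bA'\bA$ lie in $1+h\Psi_h^{-1/2}$. For small $h$ they are invertible by Neumann series on the Sobolev spaces of order at most $3m_0$ in absolute value. Put $\cH=\bA L^2(Y)$, with norm $\|\bA^{-1}f\|_{L^2}$, where $\bA^{-1}=(\bA'\bA)^{-1}\bA'$. Then (a) follows from the calculus.

Let $\rho$ be a bounded smooth real function on $Y$ with $|X\rho|\le2A$, whose derivatives of positive order are bounded by constants fixed in advance. The Neumann series still converge after conjugation by $e^\rho$. Uniformly in $\rho$,
$$P:=e^{\rho}\bA^{-1}\big(X+\Op(q)\big)\bA e^{-\rho}=X-X\rho+\Op(b)+O_{L^2\to L^2}(h^{1/2}).$$
Since $X$ is skew-adjoint, G\aa rding's inequality gives, for $s\in\Omega$ and $f\in C_c^\infty(Y)$,
$$\Re\langle(P+s)f,f\rangle\ge(4+|\delta_0|+\Re s)\|f\|^2-\|\Op(a)f\|^2 .$$
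For large $\Re s$ the last term is absorbed directly. For bounded $s$, the ellipticity of $hX$ on the support of $a$ gives
$$\|\Op(a)f\|\ll\|hXf\|_{H_h^{-1}}+h\|f\|\ll h\big(\|(P+s)f\|+\|f\|\big).$$
Thus $\|(P+s)f\|\ge2\|f\|$ for small $h$. The adjoint satisfies the same estimate. The minimal and maximal domains agree by Friedrichs' lemma, so $\|(P+s)^{-1}\|\le\frac12$.

Now fix $h$. We have $\Op(q)=\sum_\gamma\gamma\,\chi^2\Op(q)\,\gamma^{-1}$, and $\chi^2\Op(q)$ has a smooth compactly supported kernel. Approximate this kernel in $C_c^\infty(Y\times Y)$ by a finite sum $\sum\bB_{ij}\varphi_i(v)\varphi_j(-v')$, and include $\varphi_1=\chi^2$ in the list. If the approximation is close enough, replacing $\Op(q)$ by $\bQ$ changes $P$ by at most $1$ in norm, for every $\rho$. Hence
$$\|e^\rho\bA^{-1}\bR(s)\bA e^{-\rho}\|\le1 .$$
Taking for $\rho$ a smoothing of $A\min(d(o,\cdot),|\gamma|)$ gives (b).
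\end{proof}

\begin{proof}[Proof of Proposition \ref{explicit}]
The exponents $C_1,C_2,C_3$ below depend only on $M$, and $A$ is chosen large in terms of them. Implied constants may depend on $A$, and are locally uniform in $s$.

Put $N=\Phi^\dagger\bR\Phi$. On $\Omega$ we have $N(\gamma)\ll e^{-A|\gamma|}$ and $K(\gamma)\ll e^{C_1|\gamma|}$. For large $\Re s$, the operator $X+\bQ+s$ is injective on $H^{-m_0}(Y)$, so $\bR$ agrees with the $L^2$ resolvent on test functions. Therefore
\begin{equation}\label{resid}
\bR_0=\bR+\bR\bQ\bR_0=\bR+\bR_0\bQ\bR,\qquad \Phi^\dagger\bR_0=(1+K\bB)\Phi^\dagger\bR .
\end{equation}
In particular $K=N+N\bB K=N+K\bB N$, which gives (i).

By Lemma \ref{absorb}(b), $\bR(s)$ descends to a holomorphic family of bounded operators on the distributions on $SM'$ that are locally in $\cH$. By \eqref{resid}, the resolvent of $M'$ is
$$\bR+\bR\Phi\bB D_{M'}^{-1}\Phi^\dagger\bR .$$
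Since $D'=\Phi^\dagger\bR^2\Phi\bB$, the second term has trace $\tr(D_{M'}^{-1}D'_{M'})$. Taking residues proves (ii), because the trace of a projector is its rank.

For large $\Re s$ this second term is the operator induced by $\bR\bQ\bR_0$. Unfolding its trace gives
\begin{equation}\label{unfold}
\frac1n\frac d{ds}\log\det D_{M'}=\sum_\gamma\tau_{M'}(\gamma)\tr S_\gamma,\qquad S_\gamma=\chi\gamma\bR\bQ\bR_0\chi .
\end{equation}
Let $\psi_{g,j}$ be the functional $f\mapsto(\Phi^\dagger\bR_0\chi f)_j(g)$. By \eqref{resid} and analytic continuation, its norm on $\cH$ is $O(e^{C_1|g|})$ throughout $\Omega$. Moreover
\begin{equation}\label{nuclear}
S_\gamma=\sum_{g,i,j}\bB_{ij}\,(\chi\gamma\bR\, g\varphi_i)\otimes\psi_{g,j},\qquad \|\chi\gamma\bR\,g\varphi_i\|_\cH\ll e^{-A|\gamma g|}.
\end{equation}
So $S_\gamma$ is a holomorphic family of trace class operators on $\Omega$. It equals $\chi\gamma\bR_0\chi-\chi\gamma\bR\chi$ there.

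We estimate $\tr S_\gamma$ by mollifying, as in \cite{GLP}. Near the support of $\chi$, let $I_\varepsilon$ be a mollifier at scale $\varepsilon$, built in charts from a kernel whose moments of orders $1,\dots,m_0$ vanish. We need three estimates.

First, Lemma \ref{absorb} gives
$$\tr(\chi\gamma\bR\chi I_\varepsilon)\ll\varepsilon^{-\dim Y-1}e^{-A|\gamma|}.$$

Second, $\psi_{g,j}$ is integration against a smooth function of $C^{2m_0}$ norm $O(e^{C_1m_0|g|})$. The norm of $\psi_{g,j}\circ(1-I_\varepsilon)$ on $\cH$ is therefore
$$\ll\min\big(e^{C_1|g|},\ \varepsilon^{m_0}e^{C_1m_0|g|}\big)\le\varepsilon e^{2C_1|g|}.$$
With \eqref{nuclear}, this gives $\tr(S_\gamma(1-I_\varepsilon))\ll\varepsilon e^{2C_1|\gamma|}$.

Third, we carry out Guillemin's computation \cite{Gui} with an error term. Writing $v'=\phi_{-t}\gamma^{-1}v$, we have
$$\tr(\chi\gamma\bR_0\chi I_\varepsilon)=\int_0^\infty\!\!\int_Ye^{-st}\chi(v)\chi(v')I_\varepsilon(v',v)\,dv\,dt .$$
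Let $|\gamma|$ be large. By the Anosov closing lemma, the integrand vanishes unless $v$ is $O(\varepsilon)$-close to the oriented axis of $\gamma^{-1}$ and $t=\ell(\gamma)+O(\varepsilon)$. Fix the position along the axis, and let $y$ be the transverse coordinate of $v$. At $(\ell(\gamma),0)$, the differential of $(t,y)\mapsto v'-v$ has a uniformly bounded inverse, and its determinant has modulus $|\det(1-P_\gamma)|$. The first two derivatives of this map grow at most exponentially in $|\gamma|$. For $\varepsilon\le e^{-C_2|\gamma|}$, a change of variables gives
$$\tr(\chi\gamma\bR_0\chi I_\varepsilon)=\Theta_\gamma e^{-s\ell(\gamma)}+O(\varepsilon e^{C_2|\gamma|}).$$

Take $\varepsilon=e^{-C_3|\gamma|}$ with $C_3$ large, and then take $A$ large. The three estimates show that
$$\mathcal R_1=\tr S_1,\qquad \mathcal R_\gamma=\tr S_\gamma-\Theta_\gamma e^{-s\ell(\gamma)}\quad(\gamma\neq1)$$
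form a summable family, locally uniformly on $\Omega$. Now \eqref{unfold} gives \eqref{EF} for large $\Re s$. Since $\Pr(-\psi^u)=0$, the series converges for $\Re s>0$, and the identity extends there.
\end{proof}

\subsection{Study of the weight $w$.}

Let $v_{pq}$ be the unit vector at $p$ pointing to $q$. Let $J(p,q)$ be the volume density at $q$ in polar coordinates about $p$. It is symmetric in $p$ and $q$, and $J\ge1$ when $d(p,q)\ge1$. Put
$$w(p,q)=\frac{e^{-\delta_0d(p,q)}}{\max(1,J(p,q))},\qquad \vartheta_z(p,q)=\frac{w(p,q)}{w(p,z)w(z,q)} .$$
We write $(p|q)_z=\frac12(d(p,z)+d(q,z)-d(p,q))$ for the Gromov product. By comparison with the hyperbolic plane,
\begin{equation}\label{angle}
\angle(v_{zp},v_{zq})\le\pi e^{-(p|q)_z}.
\end{equation}

\begin{lem}\label{holder}
There is $\theta\in(0,\frac12]$ with the following property. On each set $\{(p|q)_z\le R\}$, the functions $(p|q)_z$ and $\log\vartheta_z(p,q)$ are bounded, and they change by $O_R(e^{-2\theta(p|p')_z})$ when $p$ is replaced by $p'$.
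\end{lem}

\begin{proof}
Let $U^u,U^s$ be the unstable and stable solutions of the Riccati equation. They are H\"older continuous, and we may take $\psi^u=\tr U^u$. Along a geodesic of length $t\ge1$, consider the Jacobi tensors determined by
$$\mathcal A(0)=0,\ \mathcal A'(0)=1;\qquad \mathcal V(0)=1,\ \mathcal V'(0)=U^u;\qquad \mathcal S(0)=1,\ \mathcal S(t)=0 .$$
Then $\mathcal V-\mathcal S=\mathcal A\cdot(U^u-\mathcal S'(0))$ and $\mathcal S'(0)=U^s+O(e^{-t})$. Taking determinants at time $t$ gives
\begin{equation}\label{wint}
\log w(p,q)=-\int_p^q(\psi^u+\delta_0)+\log\det(U^u-U^s)(v_{pq})+O(e^{-d(p,q)}).
\end{equation}
If one endpoint of a geodesic segment moves by a bounded distance $\varepsilon$, the integral of a H\"older function changes by $O(\varepsilon^c)$, for some $c>0$ \cite[Lemma 3.2]{PPS}. This gives the boundedness.

Now let $L=(p|p')_z$ be large. The change in $\log\vartheta_z$ is an alternating sum of $\log w$ over the four segments from $\{q,z\}$ to $\{p,p'\}$. These all pass within $O_R(e^{-L/2})$ of the point of $[z,p]$ at distance $L/2$ from $z$. Split the four integrals at that point. They cancel up to an exponentially small error. The other terms of \eqref{wint} do so by \eqref{angle}. The same argument with the constant potential treats $(p|q)_z$.
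\end{proof}

These functions therefore extend continuously to points at infinity. The cocycle
$$\beta_\xi(p,z)=\lim_{y\to\xi}\frac{w(p,y)}{w(z,y)}=w(p,z)\vartheta_z(p,\xi)\qquad(\xi\in\partial\tM)$$
is positive and continuous.

We use two results of Paulin, Pollicott and Schapira for the potential $-2\psi^u$, whose critical exponent is $2\delta_0$ \cite[Theorem 1.1]{PPS}. Their hypotheses hold because $M$ is closed. Formula \eqref{wint} translates them into statements about $w$.
\begin{enumerate}
\item[(P1)] There is a family of non-zero finite measures $\nu_z$ on $\partial\tM$, unique up to a scalar, with $\gamma_*\nu_z=\nu_{\gamma z}$ and $d\nu_p(\xi)=\beta_\xi(p,z)^2d\nu_z(\xi)$. These measures have full support and no atoms \cite[Chapters 3 and 5]{PPS}.
\item[(P2)] As $x\to0^+$, the measures
$$x\sum_\gamma e^{-2x|\gamma|}w(o,\gamma o)^2\,\delta_{\gamma o}\otimes\delta_{\gamma^{-1}o}$$
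on $(\tM\cup\partial\tM)^2$ converge weakly to a product of two non-zero finite measures on $\partial\tM$ without atoms. This follows by partial summation from the two-point equidistribution theorem \cite[Theorem 9.1]{PPS}, applied to the potential $1-2\psi^u-2\delta_0$.
\end{enumerate}

\subsection{Study of slowly varying functions.}

Fix $\omega\in\partial\tM$ and put $Z=\partial\tM\setminus\{\omega\}$. Let $t(p)$ be a Busemann function of $\omega$, increasing away from $\omega$. Let $\xi(p)\in Z$ be the end of the geodesic from $\omega$ through $p$. These coordinates identify $\tM$ with $\mathbb R\times Z$. Define
\begin{gather*}
W(p)=\beta_\omega(p,o),\qquad d\nu(\xi)=W(z)^2\vartheta_z(\xi,\omega)^2\,d\nu_z(\xi),\\
\varrho(\xi,\xi')=\exp\big(-t(z)-(\xi|\xi')_z+(\xi|\omega)_z+(\xi'|\omega)_z\big).
\end{gather*}
Neither $\nu$ nor $\varrho$ depends on $z$, and $\varrho$ is the Hamenst\"adt distance on $Z$.

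Seen from $z$, the ball of centre $\xi(z)$ and radius $re^{-t(z)}$ contains a visual ball of fixed size and stays away from $\omega$. By (P1) and cocompactness,
\begin{equation}\label{shadow}
\nu\big(B(\xi(z),re^{-t(z)})\big)\asymp_rW(z)^2 .
\end{equation}
So $\nu$ is doubling. By \cite[Theorem 2.2]{HK} there are nested Borel partitions $\mathcal Q_t$ of $Z$, piecewise constant in $t\in\mathbb R$, such that each \emph{cube} of $\mathcal Q_t$ lies between two concentric balls of radii $\asymp e^{-t}$.

The cubes have thin boundaries: for $Q\in\mathcal Q_t$,
\begin{equation}\label{thin}
\nu\{\xi\in Q:\varrho(\xi,Z\setminus Q)<e^{-t-L}\}\ll e^{-cL}\nu(Q).
\end{equation}
Indeed, for a fixed $L_0$, the cube of $\mathcal Q_{t+L_0}$ containing the centre of $Q$ carries a fixed proportion of $\nu(Q)$, and lies at distance at least $e^{-t-L_0}$ from $Z\setminus Q$. Repeating this in the remaining subcubes gives \eqref{thin}.

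Let $dm=dt\,d\nu$. Let $\cG\subset L^2(m)$ be the space of functions $G(t,\xi)$ that are constant in $\xi$ on each cube of $\mathcal Q_t$. Each piece of horosphere $\{t\}\times Q$, with $Q\in\mathcal Q_t$, has bounded diameter and area $\asymp1$. By \eqref{shadow}, every non-negative function $G$ that is constant on these pieces satisfies
\begin{equation}\label{compare}
\int G\,dm\asymp\int_{\tM}G\,W^2\,dp .
\end{equation}

The shifts $(V_rG)(t,\xi)=G(t-r,\xi)$, for $r\ge0$, form a semigroup of isometries of $\cG$. Let $-\partial$ be its generator. For $x>0$ put $T_x=\int_0^\infty e^{-xr}V_r^*dr$. Then
\begin{equation}\label{iso}
T_x^*=(x+\partial)^{-1},\qquad \|(x+\partial)G\|^2=x^2\|G\|^2+\|\partial G\|^2 .
\end{equation}
The last expression is even in $x$. This is where the symmetry \eqref{even} comes from.

Call a sequence of unit vectors $G\in\cG$ \emph{slow} if $\sup_{0\le r\le1}\|V_rG-G\|\to0$. We omit the index of the sequence. Let $\overline G_\gamma$ be the $m$-average of $G$ on $B(\gamma o,1)$, and put $g(\gamma)=W(\gamma o)\overline G_\gamma$. Then $\sum_\gamma|g(\gamma)|^2\ll1$.

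\begin{lem}\label{slow}
There is $c_*>0$ such that, along every slow sequence and for every $R\ge1$,
\begin{equation}\label{flat}
\sum_\gamma\int_{B(\gamma o,R)}|G-\overline G_\gamma|^2\,dm\to0,
\end{equation}
and, weakly on $\partial\tM$,
\begin{equation}\label{equi}
\sum_\gamma|g(\gamma)|^2\delta_{\gamma^{-1}\omega}\to c_*\nu_o .
\end{equation}
\end{lem}

\begin{proof}
Put $B_\gamma=B(\gamma o,R)$, so that $m(B_\gamma)\asymp_RW(\gamma o)^2$. The sum in \eqref{flat} is $O_R(q(G)^2)$, where
$$q(G)^2=\sum_\gamma\frac1{m(B_\gamma)}\iint_{B_\gamma\times B_\gamma}|G(p)-G(p')|^2\,dm\,dm .$$
The seminorm $q$ is $O_R(\|\cdot\|)$. For $p=(t,\xi)$ and $p'=(t',\xi')$ in $B_\gamma$, the difference $|V_LG(p)-V_LG(p')|$ is at most
$$|G(t-L,\xi)-G(t'-L,\xi)|+|G(t'-L,\xi)-G(t'-L,\xi')| .$$
The first term contributes $O_R(\sup_{r\le2R}\|V_rG-G\|^2)$ to $q(V_LG)^2$. The second vanishes unless both $\xi$ and $\xi'$ lie within $O_R(e^{-t'})$ of the complement of their cubes in $\mathcal Q_{t'-L}$. By \eqref{thin} it contributes $O_R(e^{-cL})$. For fixed $L$ we have $q(G-V_LG)\to0$. Letting $L\to\infty$ afterwards proves \eqref{flat}.

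Fix $\gamma_1\in\Gamma$. By \eqref{flat},
$$\sum_\gamma\big|g(\gamma\gamma_1)-\beta_{\gamma^{-1}\omega}(\gamma_1o,o)\,g(\gamma)\big|^2\to0 .$$
Every weak limit $\nu'$ of the measures in \eqref{equi} therefore satisfies $(\gamma_1)_*\nu'=\beta_\cdot(\gamma_1o,o)^2\nu'$. By (P1), $\nu'=c_*\nu_o$ for some $c_*\ge0$.

To identify $c_*$, use \eqref{flat} again:
$$1=\sum_\gamma\int(\gamma\chi)^2|G|^2dm=\sum_\gamma|g(\gamma)|^2\alpha_0(\gamma^{-1}\omega)+o(1).$$
Here $\alpha_0(\omega')=\int\vartheta_o(\xi,\omega')^2\big(\int_{\omega'}^{\xi}\chi^2\big)d\nu_o(\xi)$ is continuous. Hence $c_*\int\alpha_0\,d\nu_o=1$, and $c_*$ does not depend on the sequence.
\end{proof}

\section{Proofs.}

\subsection{Study of the sum over closed geodesics -- Proof of Proposition \ref{diverge}.}\label{sec-geod}

Put $\varepsilon=\tau_\infty(a)$ and
$$S=\{g\in\Gamma:\tau_\infty(agag^{-1})\ge\varepsilon^2/2\}.$$
This set is symmetric and contains $1$. Take distinct elements $g_1,\dots,g_l$ with $l>2/\varepsilon$. The fixed sets of the elements $g_iag_i^{-1}$ have limiting density $\varepsilon$. By Cauchy--Schwarz, along a subsequence, two of them meet in density at least $\varepsilon^2/2$. A common fixed point is fixed by the product, so $g_i^{-1}g_{i'}\in S$ for some $i\neq i'$. Taking a maximal family without such a pair, we see that finitely many left translates of $S$ cover $\Gamma$.

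A fixed left translation changes $w(o,go)$ by a bounded factor. So $S$ has positive lower density for the weights in (P2). Let $O$ be a small neighbourhood in $\tM\cup\partial\tM$ of the two fixed points of $a$. The limit measures in (P2) have no atoms, so
$$S'=\{g\in S:\ go\notin O,\ g^{-1}o\notin O\}$$
still has positive lower density. In particular,
\begin{equation}\label{divS}
\sum_{g\in S'}w(o,go)^2=\infty .
\end{equation}

For $g\in S'$, the products $(go|ago)_o$ and $(g^{-1}o|ag^{-1}o)_o$ are bounded. Put $\gamma=agag^{-1}$. The $\gamma$-invariant broken geodesic through $o$, $ago$, $\gamma o$ has sides of length $|g|+O(1)$, and bounded Gromov products at its corners. For large $|g|$ it therefore stays at bounded distance from the axis of $\gamma$. By \eqref{wint} and Lemma \ref{holder},
$$\frac{e^{-\delta_0\ell(\gamma)}}{|\det(1-P_\gamma)|}\asymp w(o,\gamma o)\asymp w(o,go)^2 .$$
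Conjugating $\gamma$ by an element of bounded length, we obtain $\gamma'$ with $\int_{\mathrm{Axis}(\gamma')}\chi^2\gg1$. Since $\tau_\infty$ is a class function,
$$\tau_\infty(\gamma')\Theta_{\gamma'}e^{-\delta_0\ell(\gamma')}\gg w(o,go)^2 .$$

The map $g\mapsto\gamma'$ has fibres of bounded size. Indeed, $\gamma$ determines $g$ modulo the centraliser of $a$, which is cyclic, and only boundedly many elements of a coset satisfy $g^{-1}o\notin O$. The proposition now follows from \eqref{divS}. \qed

\subsection{Study of $K$ -- Proof of Proposition \ref{model}.}\label{sec-K}

Let $0<x\le1$ and write $K_x=K(\delta_0+x)$. Let $\bc$ be finitely supported, and put $f=\Phi\bc$. Polar coordinates give
\begin{equation}\label{form}
\langle K_x\bc,\bc\rangle=\iint f(v_{pq})\overline{f(v_{qp})}\,\frac{e^{-(\delta_0+x)d(p,q)}}{J(p,q)}\,dp\,dq .
\end{equation}
This form is Hermitian. Put
$$a_i(\xi)=\int\varphi_i(v_{p\xi})\beta_\xi(p,o)\,dp .$$
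These functions are continuous on $\partial\tM$, and $a_1>0$. If $\gamma o\to\xi$ and $\gamma^{-1}o\to\xi'$, then
$$K_x(\gamma)_{ij}=w(o,\gamma o)e^{-x|\gamma|}\big(a_i(\xi)a_j(\xi')+o(1)+O(x)\big).$$
Squaring, summing and applying (P2) gives \eqref{HS}.

Put $f_0(p)=f(v_{p\omega})$, and define $\cI:\ell^2(\Gamma)^k\to\cG$ by
$$\langle\cI\bc,G\rangle=\int f_0(p)\,\overline{G(p)}\,W(p)\,dp .$$
This operator is bounded, by \eqref{compare}.

\begin{lem}\label{key}
There are $b,b'>0$ such that, for every $\eta>0$ and uniformly in $0<x\le1$,
\begin{align}
\langle K_x\bc,\bc\rangle&=(b+O(\eta))\|T_x\cI\bc\|^2+O_\eta(\|\bc\|^2),\label{keya}\\
\|\cI^*G\|^2&=(b'+O(\eta))\|G\|^2+O_\eta(\|\partial G\|^2).\label{keyb}
\end{align}
\end{lem}

\begin{proof}
We begin with \eqref{keyb}. Since $\cI$ is bounded, it suffices to show that $\|\cI^*G\|^2\to b'$ when $\|G\|=1$ and $\|\partial G\|\to0$. Such a sequence is slow. By \eqref{flat} and \eqref{compare}, the difference $(\cI^*G)_i(\gamma)-g(\gamma)a_i(\gamma^{-1}\omega)$ tends to $0$ in $\ell^2$. Then \eqref{equi} gives the limit $b'=c_*\sum_i\int a_i^2\,d\nu_o>0$.

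For \eqref{keya}, put $F=T_x\cI\bc$. It suffices to prove two statements:
\begin{enumerate}
\item[(A)] $\langle K_x\bc,\bc\rangle\ll\|F\|^2+\|\bc\|^2$;
\item[(B)] $\langle K_x\bc,\bc\rangle\to b$ along every sequence of pairs $(x,\bc)$ with $\|F\|=1$ and $\|\bc\|\to0$.
\end{enumerate}
Indeed, if \eqref{keya} failed for some $\eta$, then (A) would produce a sequence violating (B).

\medskip\noindent\emph{The function $F$.}
From the definitions, for $Q\in\mathcal Q_t$,
\begin{equation}\label{flux}
\nu(Q)F(t,Q)=\int_{t(p)\ge t,\ \xi(p)\in Q}e^{-x(t(p)-t)}f_0W\,dp .
\end{equation}
We have $x\|F\|\ll\|\bc\|$ and $F-e^{-xr}V_r^*F=\int_0^re^{-xr'}V_{r'}^*\cI\bc\,dr'$. Since $V_r$ is an isometry,
$$\|V_rF-F\|^2=2\Re\langle F-V_r^*F,F\rangle\ll r\|\bc\|\,\|F\| .$$
So in case (B) we have $x\to0$, and $F$ is slow. Below, $g(\gamma)$ refers to $G=F$.

\medskip\noindent\emph{Splitting the kernel.}
Let $f^*(p)$ be the Lipschitz norm of $f$ on $S_p\tM$, so that $\|f^*\|_{L^2}\ll\|\bc\|$. The kernel $1/J$ is locally integrable. At a cost $O(\|\bc\|^2)$ we may therefore replace the kernel in \eqref{form} by $w(p,q)e^{-xd(p,q)}$.

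We split this kernel according to the centre of the triangle $p,q,\omega$. The quantity
$$\mathfrak h_z(p,q)=(p|q)_z+(p|\omega)_z+(q|\omega)_z$$
is comparable, up to an additive constant, to the distance from $z$ to that centre. Fix $R$ so large that $\sum_\gamma(R-\mathfrak h_{\gamma o})_+\ge1$ everywhere. Let $\chi_\gamma$ be $(R-\mathfrak h_{\gamma o})_+$ divided by this sum. With $z=\gamma o$, put
\begin{gather*}
W_\gamma(p)=e^{-x(t(p)-t(z))}\,W(p)/W(z),\\
\Psi_\gamma(p,q)=\chi_\gamma(p,q)\,\frac{\vartheta_z(p,q)}{\vartheta_z(p,\omega)\vartheta_z(q,\omega)}\,e^{2x((p|q)_z-(p|\omega)_z-(q|\omega)_z)} .
\end{gather*}
We have $W(p)/W(z)=w(p,z)\vartheta_z(p,\omega)$ and $d(p,z)=t(p)-t(z)+2(p|\omega)_z$. This gives the exact identity
$$w(p,q)e^{-xd(p,q)}=\sum_\gamma\Psi_\gamma(p,q)W_\gamma(p)W_\gamma(q).$$

Let $\mathcal C_\gamma$ be the space of Borel functions $\psi$ on $\tM$ that vanish outside the cone $\{(p|\omega)_z\le R\}$, with norm
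$$\sup|\psi|+\sup_{p,p'}e^{\theta(p|p')_z}|\psi(p)-\psi(p')| .$$
Such functions have boundary values on $Z$. Define two functionals on $\mathcal C_\gamma$:
$$U_\gamma(\psi)=\int\psi f_0W_\gamma\,dp,\qquad U_\gamma^0(\psi)=W(z)^{-2}\int_Z\psi\,d\nu .$$
By \eqref{shadow}, $\|U^0_\gamma\|\ll1$.

By Lemma \ref{holder}, $\Psi_\gamma$ satisfies the above H\"older condition with exponent $2\theta$ in each variable. Taking the geometric mean of the two bounds, its mixed differences are $O(e^{-\theta(p|p')_z-\theta(q|q')_z})$. So, for any two functionals given by finite measures,
\begin{equation}\label{tensor}
(U\otimes U')(\Psi_\gamma)\ll\|U\|\,\|U'\| .
\end{equation}

\medskip\noindent\emph{Estimating $U_\gamma$.}
We claim that
\begin{equation}\label{claim}
\sum_\gamma\|U_\gamma\|^2\ll\|F\|^2+\|\bc\|^2,\qquad\text{and, in case (B),}\quad\sum_\gamma\|U_\gamma-g(\gamma)U_\gamma^0\|^2\to0 .
\end{equation}
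Let $y\in[0,1]$. Put $t_j=t(z)+j+y$ for $j\ge0$, and $t_{-1}=t(z)-2R$. Let $B_z\subset Z$ be the ball of centre $\xi(z)$ and radius $Ce^{-t(z)}$. We take $C$ so large that $B_z$ contains every cube of $\mathcal Q_{t(z)}$ meeting the closure of the projection of the cone. Put
$$\Sigma_j=[t_{j-1},t_j)\times B_z,\qquad \mathsf f_j(\gamma)^2=\int_{\Sigma_j}(f^*)^2dp,\qquad \mathsf F_j(\gamma)^2=\int_{B_z}|F(t_j,\xi)|^2d\nu .$$
For fixed $j$, the slabs $\Sigma_j$ have bounded overlap as $\gamma$ varies, uniformly in $j$. Hence
\begin{equation}\label{overlap}
\sum_\gamma\mathsf f_j(\gamma)^2\ll\|\bc\|^2,\qquad\int_0^1\sum_\gamma\mathsf F_j(\gamma)^2dy\ll\|F\|^2 .
\end{equation}
Also, by \eqref{shadow}, \eqref{compare} and Cauchy--Schwarz,
\begin{equation}\label{CS}
\int_{\Sigma_j}f^*W_\gamma\,dp\ll\mathsf f_j(\gamma),\qquad W(z)^{-1}\int_{B_z}|F(t_j,\xi)|\,d\nu\ll\mathsf F_j(\gamma).
\end{equation}

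Let $\psi\in\mathcal C_\gamma$ have norm $1$. For $t(p)<t_j$, put $\psi_j(p)=\psi(p)$. For $t(p)\ge t_j$, let $\psi_j(p)$ be the $\nu$-average of the boundary values of $\psi$ on the cube of $\mathcal Q_{t_j}$ containing $\xi(p)$. Put $\psi_{-1}=0$. Then $|\psi-\psi_j|\ll e^{-\theta j}$.

The difference $\psi_j-\psi_{j-1}$ vanishes for $t(p)<t_{j-1}$. It is constant on each column $[t_j,\infty)\times Q$ with $Q\in\mathcal Q_{t_j}$. By \eqref{flux} and \eqref{CS},
$$U_\gamma(\psi_j-\psi_{j-1})\ll e^{-\theta j}\big(\mathsf f_j(\gamma)+\mathsf F_j(\gamma)\big).$$
Sum over $j$, square, sum over $\gamma$ and average over $y$. With \eqref{overlap}, this gives the first part of \eqref{claim}.

Stopping the expansion at $j=L$ and applying \eqref{flux} to $\psi_L$ gives instead
\begin{multline*}
\|U_\gamma-g(\gamma)U_\gamma^0\|\ll\sum_{j>L}e^{-\theta j}\big(\mathsf f_j(\gamma)+\mathsf F_j(\gamma)\big)+\sum_{j\le L}\mathsf f_j(\gamma)\\
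+\Big(\int_{B_z}\big|e^{-x(L+y)}F(t_L,\xi)-g(\gamma)/W(z)\big|^2d\nu\Big)^{1/2}.
\end{multline*}
Take the $L^2$ norm in $(\gamma,y)$. In case (B), the first term is $O(e^{-\theta L})$. For fixed $L$, the second tends to $0$ by \eqref{overlap}, and the third by \eqref{flat}. Letting $L\to\infty$ completes the proof of \eqref{claim}.

\medskip\noindent\emph{Removing the dependence on directions.}
Put $f_1(p,q)=f(v_{pq})-f_0(p)$. We have the identity
$$(q|q')_p=d(p,z)+(q|q')_z-(p|q)_z-(p|q')_z ,$$
which also holds for $q'=\omega$. Together with \eqref{angle}, it shows that $f_1(p,q)\ll f^*(p)e^{-d(p,z)}$ on the support of $\Psi_\gamma$. It gives the same bound for the norm of $f_1(p,\cdot)\Psi_\gamma(p,\cdot)$ in $\mathcal C_\gamma$.

Put $\mathsf e_\gamma=\sum_je^{-j}\mathsf f_j(\gamma)$. By \eqref{CS}, the terms of \eqref{form} involving $f_1$ are $O(\sum_\gamma\mathsf e_\gamma(\|U_\gamma\|+\mathsf e_\gamma))$. Therefore
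$$\langle K_x\bc,\bc\rangle=\sum_\gamma(U_\gamma\otimes\overline{U_\gamma})(\Psi_\gamma)+O\big(\|\bc\|\,\|F\|+\|\bc\|^2\big).$$
With \eqref{tensor} and \eqref{claim}, this proves (A).

In case (B), the same estimates show that the sum is
$$\sum_\gamma|g(\gamma)|^2(U_\gamma^0\otimes U_\gamma^0)(\Psi_\gamma)+o(1)=\sum_\gamma|g(\gamma)|^2\alpha_1(\gamma^{-1}\omega)+o(1).$$
Here we used $x\to0$ and equivariance, and
$$\alpha_1(\omega')=\iint\chi_1^{\omega'}(\xi,\xi')\,\vartheta_o(\xi,\xi')\vartheta_o(\xi,\omega')\vartheta_o(\xi',\omega')\,d\nu_o(\xi)\,d\nu_o(\xi'),$$
where $\chi_1^{\omega'}$ is the cutoff $\chi_1$ formed with $\omega'$ in place of $\omega$. The function $\alpha_1$ is continuous, non-negative and not identically zero. So \eqref{equi} proves (B), with $b=c_*\int\alpha_1d\nu_o>0$.
\end{proof}

We now finish the proof of Proposition \ref{model}. By \eqref{keya}, $K_x$ is bounded. Its entry $K_x(\gamma)_{11}$ is $\asymp w(o,\gamma o)e^{-x|\gamma|}$. Up to a constant, this dominates every entry of $K(s)(\gamma)$ when $\Re s\ge\delta_0+x$. So $K(s)$ is a holomorphic family of bounded operators on $\Omega_+$.

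Fix a small $\eta$, and take $\Lambda$ large in terms of $\eta$. Then \eqref{keya} says that, as quadratic forms,
$$K_x+\Lambda=(1+O(\eta))\big(b\,\cI^*T_x^*T_x\cI+\Lambda\big).$$
In particular $H(x)=(K_x+\Lambda)^{-1}$ exists, and $0\le H(x)\le2/\Lambda$.

At $s=\delta_0+x$ we have $N+\Lambda D=D(K+\Lambda)$. The inverse of this operator is
$$H(1+K\bB)=H+(1-\Lambda H)\bB ,$$
which stays bounded as $x\to0$. Hence $N+\Lambda D$ is invertible at $\delta_0$, and so near $\delta_0$. It follows that $H$ is holomorphic near $0$, and that $H_0\ge0$.

For every bounded operator $S$ one has
$$\langle(SS^*+\Lambda)^{-1}\bc,\bc\rangle=\min_{G'}\big(\|G'\|^2+\Lambda^{-1}\|\bc-SG'\|^2\big).$$
Apply this to $S=\sqrt b\,\cI^*T_x^*$, and substitute $G=\sqrt b\,T_x^*G'$. By \eqref{iso},
$$\langle H(x)\bc,\bc\rangle=(1+O(\eta))\min_{G\in\operatorname{Dom}\partial}\big(b^{-1}x^2\|G\|^2+\mathcal E(G)\big),$$
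where
$$\mathcal E(G)=b^{-1}\|\partial G\|^2+\Lambda^{-1}\|\bc-\cI^*G\|^2$$
does not depend on $x$. By \eqref{keyb},
$$b'\|G\|^2=(1+O(\eta))\|\bc\|^2+O_\eta(\mathcal E(G)).$$
Put $\kappa=1/(bb')$. For $x$ small in terms of $\eta$ we obtain
$$\langle H(x)\bc,\bc\rangle=(1+O(\eta))\big(\inf\mathcal E+\kappa x^2\|\bc\|^2\big).$$
Letting $x\to0$ shows that $\inf\mathcal E=(1+O(\eta))\langle H_0\bc,\bc\rangle$. Hence, as forms,
\begin{equation}\label{real}
H(x)=(1+O(\eta))(H_0+\kappa x^2).
\end{equation}

Finally, write $H(z)-H_0-\kappa z^2=zH_1+z^2H_2+O_\eta(|z|^3)$, and put $P=H_0+\kappa r^2$. Using \eqref{real} at $x=r$ and at $x=2r$, we see that $rP^{-1/2}H_1P^{-1/2}$ and $r^2P^{-1/2}H_2P^{-1/2}$ are both $O(\eta)$. So the left side of \eqref{even} is $O(\eta)+O_\eta(r)$. Replacing $\eta$ by a small multiple of itself completes the proof. \qed

\subsection{Study of the determinant -- Proof of Proposition \ref{riesz}.}\label{sec-det}

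The function $\cL$ is additive on products, and harmonic along holomorphic families of invertible operators. If $E$ is an orthogonal projection, then $1+TE$ and $1+ETE$ differ by a unipotent factor. Hence
\begin{equation}\label{corner}
\cL(1+TE)=\cL(1+ETE)\le\tau(E)\log(1+\|T\|).
\end{equation}

Put $\tilde u(z)=(\cL(D)-u_0)(\delta_0+z)$. It vanishes for $\Re z>0$. Fix a small $\eta$, and let $H$ be as in Proposition \ref{model}. We always take $r$ small in terms of $\eta$. Implied constants are then independent of $\eta$, unless indicated.

\medskip\noindent\emph{The spectrum of $H_0$.}
Let $\sigma$ be the spectral measure of $H_0$ with respect to $\tau$. By \eqref{even}, $K_r+\Lambda=(1+O(\eta))(H_0+\kappa r^2)^{-1}$ as forms. The map $T\mapsto\tau(T^2)$ is monotone on positive operators. So \eqref{HS} gives
\begin{equation}\label{stieltjes}
\int\frac{d\sigma(\lambda)}{(\lambda+\kappa r^2)^2}=(1+O(\eta))\frac{c_0}r .
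\end{equation}
In particular, the projection $E_r=1_{[0,\kappa r^2]}(H_0)$ satisfies $\tau(E_r)\ll r^3$.

\medskip\noindent\emph{Isolating the small spectrum.}
We move the small spectrum away from $0$, by a device of Markus and Matsaev \cite{MM}. Put $\widehat H_r(z)=H(z)+\kappa r^2E_r$. For $|z|\le r/2$,
$$|H_0+\kappa r^2E_r+\kappa z^2|\ge\tfrac38(H_0+\kappa r^2).$$
By \eqref{even}, $\widehat H_r(z)$ is then invertible, and
$$\widehat H_r(z)^{-1}=(H_0+\kappa r^2E_r+\kappa z^2)^{-1}+O(\eta r^{-2}).$$
On this disc we can therefore write $\tilde u=h_r+g_r$, where
$$h_r=\cL(N+\Lambda D)+\cL(\widehat H_r)-u_0,\qquad g_r=\cL\big(1-\kappa r^2E_r\widehat H_r^{-1}E_r\big).$$
The function $h_r$ is harmonic. By \eqref{corner}, $g_r\le Cr^3$.

For $\lambda\ge0$ we have $|\lambda+\kappa z^2|\ge\kappa(\Re z)^2$. So if $|\Re z|\ge\varepsilon r$, and $\eta$ is small in terms of $\varepsilon$, then \eqref{corner} gives
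\begin{equation}\label{gr}
g_r(z)=\int_{[0,\kappa r^2]}\log\Big|\frac{\lambda+\kappa z^2}{\lambda+\kappa r^2+\kappa z^2}\Big|\,d\sigma(\lambda)+O_\varepsilon(\eta r^3).
\end{equation}

\medskip\noindent\emph{Bounding the harmonic part.}
We claim that
\begin{equation}\label{hr}
h_r(z)\ll r^3\qquad(|z|\le r/4).
\end{equation}
The difference $\widehat H_{2r}-\widehat H_r$ has the form $TE_{2r}$ with $\|T\|\ll r^2$. Applying \eqref{corner} in both directions gives $h_r-h_{2r}\ll r^3$ on $|z|\le r/2$. Sum this over the scales $2^jr$, up to a scale depending only on $\eta$. Cauchy's estimates then bound the fourth derivatives of $h_r$ on $|z|\le r/4$ by
$$O\Big(\sum_{j\ge0}(2^jr)^{-1}\Big)+O_\eta(1)\ll r^{-1}.$$
So on this disc $h_r$ is a polynomial of degree at most $3$, plus $O(r^3)$.

On the smaller disc $|z-r/8|\le r/16$ we have $\tilde u=0$, so $h_r=-g_r\ll r^3$ by \eqref{gr}. The polynomial is therefore $O(r^3)$ on the smaller disc, and hence on the larger one. This proves \eqref{hr}. It follows that $\tilde u\le Cr^3$ on $|z|\le r/4$.

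\medskip\noindent\emph{The scaling limit.}
Take any sequence $r\to0$, and let $\eta\to0$ sufficiently slowly along it. Let $\sigma_r$ be the image of $r^{-3}\sigma$ under $\lambda\mapsto\lambda/(\kappa r^2)$. By \eqref{stieltjes},
$$\int\frac{d\sigma_r(\lambda)}{(\lambda+y^2)^2}\to\frac{\kappa^2c_0}{y}\qquad(y>0).$$
By the continuity theorem for Stieltjes transforms, $\sigma_r$ converges vaguely to the measure $\sigma_\infty$ given by
$$\sigma_\infty([0,y^2])=\frac{4\kappa^2c_0}{3\pi}\,y^3=\tfrac12c_My^3 .$$

By \eqref{gr} and \eqref{hr}, along a subsequence, $r^{-3}\tilde u(rz)$ converges locally uniformly on $\{|z|<\frac14,\ \Re z\ne0\}$. The limit has the form
$$\Xi(z)=h(z)+\int_0^1\log|\lambda+z^2|\,d\sigma_\infty(\lambda),$$
with $h$ harmonic on the whole disc $|z|<\frac14$. The function $\Xi$ is continuous and vanishes for $\Re z>0$. The measure $\Delta\Xi/2\pi$ is $\frac32c_My^2dy$ on the axis $z=iy$. These properties determine $\Xi$, and we find
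$$\Xi(z)=\begin{cases}0&\text{if }\Re z\ge0,\\ \pi c_M\Re(z^3)&\text{if }\Re z<0.\end{cases}$$

\medskip\noindent\emph{Conclusion.}
Let $u$ be as in the proposition. We allow it to vary along the sequence. The functions $r^{-3}(u-u_0)(\delta_0+rz)$ are subharmonic on $|z|<\frac14$, uniformly bounded above, and zero for $\Re z>0$. A subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u_\infty\le\Xi$ that vanishes for $\Re z>0$. By upper semicontinuity, $u_\infty(0)\ge0$.

On the left half-disc, $\Xi-u_\infty$ is non-negative and superharmonic. Suppose that it is not identically zero. Comparison with the Green function of the half-disc gives $\Xi-u_\infty\ge c|\Re z|$ there, near $0$. The mean of $u_\infty$ on a small circle $|z|=y$ is then at most $Cy^3-c'y<0$. This contradicts $u_\infty(0)\ge0$.

Hence $u_\infty=\Xi$ almost everywhere. Taking Laplacians gives
$$r^{-3}\mu\{|s-\delta_0|<r/8\}\to c_M/8^3 .$$
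The sequence of radii and of functions $u$ was arbitrary, so the proposition follows. \qed

\end{document}
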